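# Approaching ratio 2 for covering near-minimum cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Small Cuts Cover problem, a min-cost edge set must cover all cuts of size $<k$ of a graph $H$. Primal-dual methods have reduced its approximation ratio from $16$ to $4.542$, while uncrossable set families admit ratio $2$. We nearly close this gap for near-minimum cuts. Let $\lambda$ be the edge-connectivity of $H$ and let $k\le(1+\eta)\lambda$ with $\eta\le 1/5$. We obtain ratio $3.5+\epsilon$ in this entire range, and also ratio $2+80\eta$, which tends to $2$ with $\eta$. In contrast, the classic primal-dual algorithm has ratio at least $4$ for every $\eta>0$. Our main tool is a dynamic program that covers, with ratio $2$, all small cuts that are intervals of a given cyclic order.

**Keywords:** small cuts, near-minimum cuts, polygon representation, approximation algorithms

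## 1 Introduction

Given an edge set or a graph $J$ on $V$ and a set $S\subseteq V$, we write $\delta_J(S)$ for the edges of $J$ that leave $S$, and $d_J(S)$ for their number (or total capacity). If $d_J(S)>0$ then $J$ **covers** $S$. We study the following problem.

> **Small Cuts Cover**
> *Input:* A graph $H$ on $V$, possibly with capacities, a number $k$, and an edge set $E$ on $V$ with costs $c_e\ge0$.
> *Output:* A min-cost $J\subseteq E$ that covers every **small** set, namely, every $\emptyset\ne S\subsetneq V$ with $d_H(S)<k$.

Throughout, $\lambda$ is the edge-connectivity of $H$ and $\mathsf{opt}$ is the optimal cost.

Williamson, Goemans, Mihail, and Vazirani [20] (WGMV) gave a primal-dual $2$-approximation for covering uncrossable set families. Small cuts are not uncrossable, but Bansal, Cheriyan, Grout, and Ibrahimpur [2] proved that the same algorithm covers them with ratio $16$. The analysis was sharpened in [13, 1], and Nutov [14] obtained ratio $6-\frac1{\beta+1}$, where $\beta=\lfloor (k-1)/\lceil(\lambda+1)/2\rceil\rfloor$. Simmons, Bansal, and Cheriyan [17] reached ratio $5$, which is tight for this algorithm [15]. The best known ratio is $4.542$, achieved by Nutov and Koren [16] by growing the duals at different rates.

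The question behind this line of work is whether small cuts can be covered as well as uncrossable families. It was open even for near-minimum cuts, when $k/\lambda$ is close to $1$. There, ratio $1.5+\epsilon$ is known for $k=\lambda+1$ [19], and ratios between $k-\lambda$ and $k-\lambda+1+\epsilon$ were given in [12]. For $k-\lambda\ge5$ nothing better than $4.542$ was known, however large $\lambda$ is.

**Theorem 1.** *Small Cuts Cover with $k\le 6\lambda/5$ admits approximation ratio $3.5+\epsilon$, for any fixed $\epsilon>0$.*

**Theorem 2.** *Small Cuts Cover with $k\le(1+\eta)\lambda$ and $0<\eta\le1/5$ admits approximation ratio $2+80\eta$.*

Thus the ratio is $2+o(1)$ whenever $k-\lambda=o(\lambda)$. No analysis of the WGMV algorithm can show this, since its ratio is at least $4$ for every $\eta>0$; see the end of Section 2. Both theorems rely on the next one, which has no restriction on $k/\lambda$.

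**Theorem 3.** *Given a cyclic order of $V$, the problem of covering all small sets that are intervals of this order admits approximation ratio $2$.*

For example, if $k\le2\lambda$ then both sides of a small cut induce connected subgraphs. If $H$ is also outerplanar, then they are intervals of the outer order, so Small Cuts Cover admits ratio $2$.

Near-minimum cuts are in general not intervals of any order. In the polygon representation of Benczúr and Goemans [3, 4], the obstacles are the *inside atoms*, such as the center of a wheel. We attach every inside atom to the boundary, which sacrifices the cuts that separate it from its point of attachment. For Theorem 1 we choose the attachments so that, by a parity argument, the sacrificed cuts that remain uncovered do not cross. For Theorem 2 we show that an $O(\eta)$ fraction of any feasible solution suffices to cover all sacrificed cuts.

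Some ingredients are known. Charging an edge to each of its two ends is the usual source of ratio $2$ in connectivity augmentation [10, 19]. The stack in Lemma 6 comes from concave dynamic programming [7]. Karlin, Klein, and Oveis Gharan [8] and Klein, Olver, and Yeoh [9] used the polygon representation to pass from near-minimum cuts to laminar families, for TSP and for thin trees.

We do not improve the ratio $4.542$ for unrestricted $k/\lambda$. Also, our ratios are with respect to $\mathsf{opt}$ and not to the cut LP.

Section 2 proves Theorem 3, and Section 3 develops the properties of the polygon representation that we need. Sections 4 and 5 prove Theorems 1 and 2.

## 2 A 2-approximation for interval cuts (Theorem 3)

Number the nodes $0,1,\dots,n$ along the cyclic order, and let **gap** $i$ be the position right after node $i$. For gaps $i\le j$ let $(i,j]=\{i+1,\dots,j\}$ and $d(i,j)=d_H((i,j])$. Every interval or its complement has this form. Two gaps $i<j$ are **far** if $d(i,j)\ge k$. Let $c(v,X)$ be the minimum cost of an edge of $E$ from $v$ to $X$, or $\infty$ if there is none.

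We define values $A(i,j)$ and $B(i,j)$ in increasing order of $j-i$. Set $A(i,i)=0$, and for $i<j$ let
$$B(i,j)=\min\ \sum_{t=1}^q\Big[c\big(v_t,(i,v_{t-1}]\big)+A(v_{t-1},v_t-1)\Big],\tag{1}$$
where the minimum is over all node sequences $i+1=v_0<v_1<\dots<v_q=j$. Let $A(i,j)$ be the smaller of the following two values:
$$\min_{i<v\le j}\ \Big[c\big(v,V\setminus(i,j]\big)+A(i,v-1)+A(v,j)\Big],\tag{2}$$
$$\min\Big\{\sum_{t=1}^p B(g_{t-1},g_t):\ i=g_0<\dots<g_p=j\text{ are pairwise far gaps}\Big\}.\tag{3}$$
Unfolding the recursion assigns to each finite value an edge set of at most that cost. The algorithm returns the edge set of $A(0,n)$. The next three lemmas show that this set is feasible, that it is cheap, and that it can be computed.

**Lemma 4.** *The edge set of $A(i,j)$ covers every small interval contained in $(i,j]$. The edge set of $B(i,j)$ covers every small interval $(a,b]$ such that $a$ or $b$ lies strictly between $i$ and $j$.*

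*Proof.* We use induction on $j-i$ and start with $B(i,j)$. Let $X=(a,b]$ be as in the statement.

Suppose that $X\subseteq(i+1,j]$. If $X$ contains no $v_t$, then it lies between two consecutive ones and is covered by induction. Otherwise, let $v_t$ be the first one in $X$. Then $t\ge1$, and the edge from $v_t$ to $(i,v_{t-1}]$ covers $X$.

In the remaining case, exactly one end $h\in\{a,b\}$ lies strictly between $i$ and $j$. Choose $t$ with $v_{t-1}\le h<v_t$. The edge of $v_t$ has both ends in $(i,j]$, on different sides of gap $h$, so it covers $X$.

Now let $X=(a,b]\subseteq(i,j]$ be small. If $A(i,j)$ is attained in (2), then either $v\in X$ and the edge of $v$ covers $X$, or $X$ is covered by induction. If it is attained in (3), then $a,b$ are not both among the $g_t$, as they are not far. So one of them lies strictly between some $g_{t-1}$ and $g_t$, and the edge set of $B(g_{t-1},g_t)$ covers $X$. ∎

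**Lemma 5.** *Let $O\subseteq E$ cover all small intervals, and let $w(i,j)=\sum_{v\in(i,j]}c(\delta_O(v))$. Then $A(i,j)\le w(i,j)$. In particular, $A(0,n)\le2c(O)$.*

*Proof.* We use induction on $j-i$. If an edge of $O$ leaves $(i,j]$, apply (2) with $v$ being its end in $(i,j]$. The edge is charged to $v$, and induction bounds the other two terms.

Otherwise, call a gap $g$ with $i\le g\le j$ *open* if no edge of $O$ joins $(i,g]$ to $(g,j]$. The gaps $i$ and $j$ are open. If $g<g'$ are open, then $O$ does not cover $(g,g']$, so $g,g'$ are far. Hence the open gaps are a candidate sequence in (3). It remains to show that $B(g,g')\le w(g,g')$ for consecutive open gaps $g<g'$.

Start with $v_0=g+1$. While $v_{t-1}<g'$, gap $v_{t-1}$ is not open, so $O$ has an edge $uv$ with $i<u\le v_{t-1}<v\le j$. Both ends are in $(g,g']$, since $g,g'$ are open. Set $v_t=v$. By induction, the $t$-th term of (1) is at most
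$$c_{uv}+w(v_{t-1},v_t-1)\le w(v_{t-1},v_t).$$
Summing over $t$ gives the bound. ∎

The minimum in (1) is a shortest path problem, and (2) is immediate. The difficulty is in (3), where *all* pairs of chosen gaps must be far. Here we use submodularity.

**Lemma 6.** *Given the values of $B$, the minimum in (3) can be computed in polynomial time.*

*Proof.* For gaps $a<b<u<u'$, submodularity of $d_H$ on the sets $(a,u]$ and $(b,u']$ gives
$$d(a,u)+d(b,u')\ge d(b,u)+d(a,u').$$
So $d(a,u)-d(b,u)$ is non-increasing in $u$. Let $\tau(a,b)$ be the first gap $u>b$ with $d(a,u)\le d(b,u)$, or $n+1$ if there is none. Then for all $u>b$,
$$d(b,u)<d(a,u)\iff u<\tau(a,b).\tag{4}$$

We first give a test, using one stack, of whether $g_0<g_1<\cdots$ are pairwise far. Initially the stack holds the pair $(g_0,\infty)$. The next gap $v$ is processed as follows, where $(b,\theta)$ always denotes the current top pair.

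1. While $\theta\le v$, pop.
2. If $d(b,v)<k$, reject.
3. While $\theta\le\tau(b,v)$, pop.
4. Push $(v,\tau(b,v))$.

The bottom pair is never popped. Any other pair $(b,\theta)$ has $\theta=\tau(a,b)$, where $a$ is the gap just below it. By step 3, the values $\theta$ decrease from bottom to top.

We claim that for each gap $u$ beyond the processed ones, the minimum of $d(g,u)$ over all processed gaps $g$ is attained in the stack. Indeed, by (4):

- If $b$ is popped in step 1, then $d(a,u)\le d(b,u)$ for all $u\ge v$.
- If $b$ is popped in step 3, then for every $u>v$ either $u<\tau(b,v)$ and $d(v,u)<d(b,u)$, or $u\ge\theta$ and $d(a,u)\le d(b,u)$.

After step 1 all values $\theta$ exceed $v$, so by (4) the top gap minimizes $d(\cdot,v)$. Hence step 2 rejects exactly when $v$ is not far from some earlier gap.

Now let the procedure choose its next gap $v$ freely, paying $B(g,v)$, where $g$ is the previous gap. It starts at $i$, and after processing $j$ it pops down to the bottom pair and stops. Then (3) is the minimum cost of a run that does not reject.

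This is a pushdown procedure with $O(n^2)$ states (the previous gap, the current gap, and the step) and $O(n^2)$ stack symbols. Each move depends only on the state and the top symbol. The states can be ordered so that no move goes backwards and every move other than a pop goes strictly forwards.

Let $D(s,X,s')$ be the minimum cost of a run from state $s$ to state $s'$ that starts and ends with $X$ on top and never pops this $X$. A nonempty such run begins in one of two ways:

- with a move that leaves the stack unchanged; or
- with a push of some $Y$, a run of the same kind for $Y$, and the pop of $Y$.

In both cases it continues as a run of the same kind for $X$. All these sub-runs start at states later than $s$. So the table $D$ can be filled in polynomial time, in decreasing order of $s$. ∎

Lemmas 4, 5, and 6 prove Theorem 3.

The following example shows that the WGMV algorithm cannot achieve this ratio. Let $m$ be even, let $k=2M$ for a large $M$, and let $H$ be the cycle $x_1,y_1,u_2,x_2,y_2,\dots,u_m,x_m$ with these capacities:

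- $M+2$ on the edges $u_ix_i$ and $x_iy_i$;
- $M-1$ on the edges $y_iu_{i+1}$;
- $M-3$ on the edge $x_mx_1$.

Then $\lambda=2M-4$, so $k/\lambda\to1$. Up to complementation, the small sets are the prefixes of the above list and the unions of consecutive groups, where a group consists of the nodes with the same index. The minimal small sets are $\{x_1\}$, $\{x_m\}$, and the groups $2,\dots,m-1$.

The set $E$ has *short* edges $x_iu_{i+1}$ and $y_ix_{i+1}$ for $i<m$, each costing the number of minimal small sets that it covers. It also has *long* edges $x_1x_m$ and $x_ix_{i+m/2}$ for $i\le m/2$, each of cost $2+\epsilon$. Either class is a feasible solution. The short edges become tight together, before any long edge, and each is the only short edge covering some prefix. So the WGMV algorithm pays $4m-6$, while $\mathsf{opt}\le(m/2+1)(2+\epsilon)$.

## 3 The polygon representation and hubs

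From now on $k\le(1+\eta)\lambda$ with $0<\eta\le1/5$. The small cuts can then be listed in polynomial time [11]. A cut has two **sides**, $S$ and $V\setminus S$. Two cuts with sides $X,Y$ **cross** if the four *corners* $X\cap Y$, $X\setminus Y$, $Y\setminus X$, $V\setminus(X\cup Y)$ are nonempty.

A **component** is a connected component of the crossing relation on the small cuts. Its **atoms** are the maximal node sets that no cut of the component splits. We use the following form of the polygon representation; see also [8, Section 4].

**Theorem 7 (Benczúr and Goemans [3, 4]).** *For every component one can, in polynomial time, divide the atoms into outside and inside atoms, and place the outside atoms as points on a circle, so that the sides of its cuts satisfy the following.*

1. *The outside atoms in a side are consecutive, and there is at least one. The closed arc from the first of them to the last is called the **arc** of the side.*
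2. *Two sides are disjoint if and only if their arcs are disjoint.*
3. *For every inside atom $z$, the arcs of the sides disjoint from $z$ cover the circle.*

In the original geometric language, cuts are diagonals of a convex polygon and outside atoms are its boundary edges, which gives parts 1 and 2. An atom is inside exactly when it is avoided by a cycle of at least four sides, in which consecutive sides cross and all other pairs are disjoint. This gives part 3. A component with a single cut has two atoms, both regarded as outside.

We also use a standard fact about crossing components.

**(∗)** For distinct components $\mathcal C,\mathcal C'$ there are atoms $a$ of $\mathcal C$ and $a'$ of $\mathcal C'$ with $a\cup a'=V$. In particular, every cut of $\mathcal C'$ has a side contained in $a$.

We call an inside atom a **hub**. A **window** of a hub $z$ is a side, in the component of $z$, that is disjoint from $z$. Every node outside $z$ lies in some window of $z$. For distinct nodes $u,v$ let $\mathrm{dist}_z(u,v)$ be the least length of a sequence of windows of $z$ such that the first contains $u$, the last contains $v$, and consecutive ones intersect. It is $\infty$ if there is no such sequence, and $\mathrm{dist}_z(u,u)=0$. The triangle inequality holds.

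The next lemma is essentially [4, Lemma 22]; we include the short proof.

**Lemma 8.** *If the arcs of $j$ windows of a hub $z$ cover the circle, then $j>1/\eta$. In particular, $j\ge6$.*

*Proof.* We may assume that the cover $C_1,\dots,C_j$ is inclusion-minimal and listed in cyclic order. Then $j\ge3$, as otherwise the complements of the windows would have disjoint arcs while both contain $z$. By minimality, no point lies in three of the arcs, so the last outside atom of $C_i$ lies in $C_{i+1}$ and in no other member of the cover.

Let $P(v)=\{i:v\in C_i\}$. Let $A_0=\{v:P(v)=\emptyset\}$, and for $1\le i\le j$ let $A_i=\{v:P(v)=\{i,i+1\}\}$, with indices modulo $j$. These $j+1$ sets are nonempty and disjoint.

An edge $uv$ of $H$ leaves exactly $|P(u)\triangle P(v)|$ of the sets $C_i$. It leaves at most that many of the sets $A_i$, since any two of their patterns differ in at least two indices. Therefore
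$$(j+1)\lambda\le\sum_{i=0}^j d_H(A_i)\le\sum_{i=1}^j d_H(C_i)<j(1+\eta)\lambda.\qquad∎$$

An **anchoring** assigns to every hub $z$ an atom $g(z)$ of the same component, so that iterating $g$ from any hub reaches an outside atom. A small cut is **spoiled** if it separates $z$ from $g(z)$ for some hub $z$ of its own component.

**Lemma 9.** *Given an anchoring, one can compute in polynomial time an edge set of cost at most $2\,\mathsf{opt}$ that covers all small cuts that are not spoiled.*

*Proof.* In each component, place every hub next to the outside atom that it reaches. In the resulting cyclic order, all unspoiled cuts of this component are intervals.

Fix a node $r$, and consider the sides that avoid $r$ of all unspoiled cuts. Two of them overlap exactly when they cross. So every overlap component of this family has the consecutive ones property. Then so does the whole family [6], and a suitable order can be found in polynomial time [5]. Apply Theorem 3 to this order. ∎

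To choose anchorings we need an order on the hubs. Fix a component and a **root** node $r$. A **root window** is a window that contains $r$. The **zone** $Z(z)$ of a hub $z$ consists of the nodes outside $z$ that lie in no root window of $z$. Order the hubs of the component by non-decreasing number of sides that contain the hub and avoid $r$, breaking ties arbitrarily.

**Lemma 10.** *Let $z$ be a hub.*

1. *A side that contains $z$ and avoids $r$ contains $Z(z)$.*
2. *If a hub $y$ precedes $z$, then some window $D$ of $y$ contains $z\cup Z(z)$ and avoids $r$. Moreover, $y\cap Z(z)=\emptyset$.*

*Proof.* Part 1 holds since the complement of such a side is a root window of $z$.

For part 2, suppose that every side that contains $z$ and avoids $r$ also contains $y$. By the choice of the order, $y$ and $z$ then lie in the same sides, which is impossible for distinct atoms. So some side $D$ contains $z$ and avoids both $r$ and $y$. By part 1, $D$ contains $Z(z)$, which is therefore disjoint from $y$. ∎

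## 4 A (3.5+ε)-approximation for k ≤ 6λ/5 (Theorem 1)

We will prove the following.

**Lemma 11.** *One can find in polynomial time an anchoring such that every small cut separates at most one of the pairs $(z,g(z))$ of its component.*

Let us first derive Theorem 1. Let $J$ be the edge set of Lemma 9 for this anchoring. Every small cut not covered by $J$ is spoiled, and thus separates exactly one pair of its component.

**Lemma 12.** *No two small cuts that are uncovered by $J$ cross.*

*Proof.* Suppose that $X,Y$ are crossing uncovered small sets, and let $\mathcal C$ be their component. By submodularity and symmetry, one of $X\cap Y$ and $V\setminus(X\cup Y)$ is small, and so is one of $X\setminus Y$ and $Y\setminus X$. This gives two small corners $S,T$ whose union is $X$, $Y$, or the complement of one of them. An edge that covers a corner covers $X$ or $Y$. Hence $S$ and $T$ are uncovered, and thus spoiled.

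We claim that the cut of $S$ belongs to $\mathcal C$. Suppose that it belongs to another component $\mathcal C'$, and let $a$ be the atom of $\mathcal C$ given by (∗). The set $S$ is a union of atoms of $\mathcal C$, and its complement contains at least three atoms, so $S=a$. Then every cut of $\mathcal C'$ has a side contained in $S$, and so does not cross $S$. Hence $\mathcal C'$ is a single cut and has no hubs, contradicting that $S$ is spoiled. The same argument applies to $T$.

So each of the three sets $S$, $T$, $S\cup T$ separates exactly one pair of $\mathcal C$. But $S$ and $T$ are disjoint, so every pair is separated by either none or two of these sets. As $3$ is odd, this is a contradiction. ∎

By Lemma 12, the uncovered small sets that avoid a fixed node form a laminar family. Covering a laminar family is the Weighted Tree Augmentation problem, for which Traub and Zenklusen [18] gave ratio $1.5+\epsilon$. Together with $J$, the total cost is at most $(3.5+\epsilon)\,\mathsf{opt}$.

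It remains to prove Lemma 11. We treat each component separately, and choose its root $r$ in an outside atom.

**Lemma 13.** *For every hub $y$ there is an outside atom $a_y$ such that all windows of $y$ that contain $a_y$ are subsets of $Z(y)$.*

*Proof.* Take the longest arc that starts at the atom of $r$, runs clockwise, and is covered by the arcs of two windows of $y$. Take the analogous counterclockwise arc. If these two arcs contained all outside atoms, they would miss at most the space between two consecutive outside atoms. By Theorem 7(3), one more window covers this space, so five windows would cover the circle. This contradicts Lemma 8.

Let $a_y$ be an outside atom in neither arc. If a window containing $a_y$ met a root window, then by Theorem 7(2) their arcs would together cover an arc from the atom of $r$ to $a_y$. This is impossible by the choice of $a_y$. ∎

Define $g(y)$ to be the first hub $z$ after $y$ with $a_y\subseteq Z(z)$. If there is no such hub, let $g(y)=a_y$. This is an anchoring, since $g$ only moves forward in the order.

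**Lemma 14.** *Every window $W$ of $y$ that contains $g(y)$ satisfies $a_y\subseteq W\subseteq Z(y)$. In particular, $W$ avoids $r$.*

*Proof.* By Lemma 13, it suffices to show that $a_y\subseteq W$. This is clear if $g(y)=a_y$, so let $g(y)=z$ be a hub.

The window $D$ in Lemma 10(2) contains $Z(z)\supseteq a_y$, so $D\subseteq Z(y)$ by Lemma 13. Since $W$ meets $D$ in $z$, it is not a root window of $y$. Now Lemma 10(1) gives $W\supseteq Z(z)\supseteq a_y$. ∎

*Proof of Lemma 11.* Suppose that a cut separates both $(y,g(y))$ and $(z,g(z))$, where $y$ precedes $z$. By Lemma 14, its side containing $g(y)$ and its side containing $g(z)$ both avoid $r$. So they are the same side $W$, and
$$a_y\cup g(y)\subseteq W\subseteq Z(z).$$
Since $a_y\subseteq Z(z)$, the definition of $g$ implies that $g(y)$ is a hub that equals or precedes $z$. But such a hub is disjoint from $Z(z)$, by the definition of a zone and Lemma 10(2). This is a contradiction. ∎

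This completes the proof of Theorem 1.

## 5 Improved approximation for small η (Theorem 2)

When $\eta$ is small, every hub has many well separated places at which it can be anchored. We use this to prove the following.

**Lemma 15.** *Let $\eta\le1/50$ and let $J$ be a feasible solution. One can find in polynomial time an anchoring and a set $J'\subseteq J$ that covers all spoiled cuts, such that*
$$c(J')\le\frac{12\eta}{1-23\eta}\,c(J).$$

Theorem 2 follows easily. Let $J$ be a $3.55$-approximate solution given by Theorem 1. If $\eta>1/50$ then $3.55<2+80\eta$, and we return $J$. Otherwise we return the union of $J'$ and the edge set of Lemma 9. This is feasible, and its cost is at most
$$\Big(2+\frac{3.55\cdot12}{0.54}\,\eta\Big)\mathsf{opt}\le(2+80\eta)\,\mathsf{opt}.$$

The rest of this section proves Lemma 15. One edge may be useful for many hubs in many components, so we now use a single root $r$ for all components.

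For a component $\mathcal C$, let $U(\mathcal C)$ be the complement of its atom containing $r$. List the components that have hubs by non-increasing $|U(\mathcal C)|$. Within each component, order the hubs as in Section 3. This orders all hubs.

**Lemma 16.** *Let $y$ precede $z$.*

1. *$Z(z)$ is contained in $y$ or in a window of $y$.*
2. *If a window of $y$ avoids $r$ and splits $Z(z)$, then it is a window of $z$.*

*Proof.* If $y,z$ belong to the same component, both parts follow from Lemma 10.

Otherwise, let $\mathcal C$ and $\mathcal C'$ be the components of $y$ and $z$. By (∗), either $U(\mathcal C)$ and $U(\mathcal C')$ are disjoint, or one of them lies within a non-root atom of the other component. By the choice of the order, $U(\mathcal C')$ lies within a single atom of $\mathcal C$. Since $Z(z)\subseteq U(\mathcal C')$, no window of $y$ splits $Z(z)$, and both parts follow. ∎

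**Centers.** For a hub $z$, take a minimum-size family $C_1,\dots,C_j$ of windows whose arcs cover the circle, in cyclic order. By Lemma 8, $j>1/\eta\ge50$. Let $a_i$ be a node in the last outside atom of $C_i$. Then
$$\mathrm{dist}_z(a_i,a_l)\ge\min\{|i-l|,\ j-|i-l|\}.\tag{5}$$
Indeed, the arcs of a sequence of windows from $a_i$ to $a_l$ cover one of the two arcs between them. A shorter sequence could thus replace the corresponding members of the family and give a smaller cover.

The **centers** of $z$ are $a_4,a_8,\dots,a_{4\lfloor j/4\rfloor}$. By (5), their pairwise distances are at least $4$.

**Options and markers.** We process the hubs in order. For the current hub $z$, *discard* every center $a$ that has $\mathrm{dist}_z(a,r)\le4$, or has $\mathrm{dist}_z(a,p)\le3$ for a marker $p$ of an earlier hub. For each remaining center $a$, define an edge set, called its **option**, and a node, called its **marker**:

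- **Long option.** Suppose that $J$ has an edge $uv$ such that $\mathrm{dist}_z(a,u)\le1$ and no window of $z$ contains both $u$ and $v$. Choose one such edge. The option is $\{uv\}$ and the marker is $u$.
- **Local option.** Otherwise, the option consists of all edges of $J$ that cover some window of $z$ containing $a$. The marker is $a$.

In both cases, the option covers all windows of $z$ that contain the marker. We will use two more observations.

- Every node within distance $3$ of a center that is not discarded because of $r$ lies in $Z(z)$.
- An edge of the local option of $a$ has one end within distance $1$ of $a$. Its two ends share a window, so both are within distance $2$ of $a$.

**Lemma 17.** *For every hub $z$, at most one marker of the earlier hubs lies in $Z(z)$. Consequently, $z$ has at least $N=(1/\eta-23)/4$ options.*

*Proof.* Suppose that $Z(z)$ contains markers $p,p'$ of two different options of earlier hubs $y,y'$, where $y$ equals or precedes $y'$. Since $p'\notin y'$, Lemma 16(1) shows that $Z(z)$ lies in a window of $y'$. So $\mathrm{dist}_{y'}(p,p')\le1$.

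If $y=y'$, then the two centers are at distance at most $3$, which is impossible. Otherwise, the center of $p'$ is within distance $2$ of $p$ and should have been discarded. This proves the first statement.

By (5) and the triangle inequality, centers within distance $\rho$ of a common node have indices at cyclic distance at most $2\rho$. As $j>50$, at most $3$ centers are discarded because of $r$. Any other discarded center is within distance $3$ of the unique earlier marker in $Z(z)$, so there are at most $2$ of them. Hence the number of options is at least
$$\lfloor j/4\rfloor-5\ge(j-23)/4\ge N.\qquad∎$$

**Lemma 18.** *Every edge of $J$ belongs to at most $3$ options, over all hubs.*

*Proof.* No node is the marker of two options. Within one hub, this holds since centers are at distance at least $4$. For different hubs, it holds by the discarding rule. So an edge belongs to at most two long options, one for each of its ends.

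Suppose that an edge $e$ belongs to two local options: that of a center $a$ of $y$, and that of a center $a'$ of $z$, where $y$ equals or precedes $z$. Both ends of $e$ are within distance $2$ of $a'$, and so they lie in $Z(z)$. There is also a window $W$ of $y$ that contains $a$ and exactly one end of $e$.

If $y=z$, then $\mathrm{dist}_z(a,a')\le3$, which is impossible. Otherwise, $W$ avoids $r$, since $a$ was not discarded, and $W$ splits $Z(z)$. By Lemma 16(2), $W$ is a window of $z$, so again $\mathrm{dist}_z(a,a')\le3$. But $a$ is a marker of an earlier hub, so $a'$ should have been discarded. Thus $e$ belongs to at most one local option. ∎

*Proof of Lemma 15.* For every hub $z$ choose its cheapest option, and let $g(z)$ be the atom, in the component of $z$, that contains the marker of this option. Let $J'$ be the union of the chosen options.

The marker lies in $Z(z)$. So by Lemma 10(2), $g(z)$ is an outside atom or a later hub, and $g$ is an anchoring. A cut of the component that separates $z$ from $g(z)$ has a side that is a window of $z$ containing the marker. Hence $J'$ covers all spoiled cuts.

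By Lemma 17, the chosen option of a hub costs at most $1/N$ times the total cost of its options. By Lemma 18, all options together cost at most $3c(J)$. Therefore
$$c(J')\le\frac3N\,c(J)=\frac{12\eta}{1-23\eta}\,c(J).\qquad∎$$

This completes the proof of Theorem 2.
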